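\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\BB{{\mathbb B}}
\def\Sp{{\mathcal S}}
\def\mm{{\mathfrak m}}
\def\uu{{\mathfrak u}}
\def\ot{\mathbin{\hat\otimes}}
\def\eps{\varepsilon}
\def\bra{\langle}
\def\ket{\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{propo}{Proposition}
\newenvironment{rem}{\smallbreak\noindent{\bf Remark }\small}{\smallbreak}

\begin{document}
\title{Almost-commutative geometry as collapsed Kaluza-Klein theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which almost-commutative Dirac operators are limits of the untwisted Dirac operators of Kaluza-Klein metrics on $M\times F$, when a closed connected spin manifold $F$ of dimension at least $3$ collapses. The only obstruction is a topological condition on the bundle of fermions. The gauge fields, Higgs fields and Yukawa couplings are arbitrary, and $M$ may have any signature. In particular, the chiral Dirac operator of the Standard Model is a limit of Dirac operators of pure gravity on $M\times S^6$, and in Euclidean signature the spectral actions converge. Witten's no-go theorem does not apply because the internal vector fields are not Killing; we show that in higher dimension the corresponding gauge bosons can nevertheless be made arbitrarily light. With oscillating metrics one obtains every regular Dirac operator of Besnard's algebraic background, centralizing fields included. Finally, the topological obstruction vanishes for all gauge bundles over six-dimensional bases exactly when the unimodularity condition holds, the $B-L$ symmetry being allowed.
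\end{abstract}

\tableofcontents

\section{Introduction}
There are two well-known ways to obtain gauge fields from geometry. Kaluza-Klein theory multiplies spacetime $M$ by a small closed manifold $F$, and finds these fields among the components of the metric. Noncommutative Geometry multiplies $M$ by a finite space, and finds them, together with the Higgs field, in the Dirac operator. The second approach reproduces the Standard Model \cite{CC,CCM,Barrett}. The first one met a serious obstacle when Witten \cite{Witten} deduced from the Atiyah-Hirzebruch theorem \cite{AH} that harmonic spinors on $F$ cannot form a chiral representation of a connected isometry group.

Besnard \cite{Bes} has suggested that the finite space is what remains of the extra dimensions after they have collapsed. He accordingly treats the almost-commutative Dirac operator as one treats a Kaluza-Klein metric: he fixes an \emph{algebraic background}, and lets the operator vary over all those which are compatible with it. The collapse is only a motivation in that work, where it is associated with quantum effects. Two difficulties are also left open there. The configuration space contains \emph{centralizing fields}, which do not come from any metric. And the symmetry group contains, besides the Standard Model group and $B-L$, an anomalous factor $U(1)_X$, which has to be removed by hand through the unimodularity condition.

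Our aim is to carry out the collapse within classical geometry, and to say exactly what it produces. We use the ordinary Kaluza-Klein ansatz on $M\times F$, with no gauge field or torsion in the higher dimensions. We only refrain from asking the internal vector fields to be Killing. The limit of the Dirac operators is then an almost-commutative operator, built from a bundle $E$, a connection and a Higgs field. Our main result, theorem \ref{main}, is the converse. Over a closed $M$, such an operator is a limit if and only if $E$ is stably equivalent to the constant bundle of harmonic spinors of $F$; the condition is sufficient over any $M$. When $\dim F=6$, it says that the bundle of Weyl fermions is stably real. Thus the reality of the \emph{representation}, which Witten's theorem imposes, is replaced by the stable reality of the \emph{bundle}, which trivial bundles always have. In particular a single metric on $S^6$, with finitely many vector fields and symmetric tensors, yields the Dirac operator of the Standard Model for all values of the bosonic fields and of the Yukawa couplings.

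Three further results complete this picture. Gauge bosons attached to non-Killing vector fields are massive, but chirality puts no lower bound on their mass (theorem \ref{light}). Centralizing fields are limits of oscillating metrics, so that they can be reached too (theorem \ref{whole}). Lastly, the topological condition singles out the unimodular group extended by $B-L$ (theorem \ref{unimod}).

The passage from a collapsing metric to its limit operator is well understood: see \cite{BC,Dai} for adiabatic limits, \cite{AB,Lott,Roos} for collapse with bounded curvature, and \cite{FL} for a noncommutative version. Our proposition \ref{limit} is a result of this kind. On the converse problem, the closest work known to us is that of Baptista \cite{Bap1,Bap2}. He observed that non-Killing vector fields couple to fermions through the Kosmann derivative, that these couplings can be chiral, and that light gauge bosons should therefore be able to escape Witten's argument. What we add is that the zero modes and \emph{all} their couplings can be prescribed, on any given $F$. The existence theorems for harmonic spinors \cite{Hitchin,Baer,CSS} and the prescription of simple eigenvalues \cite{Dahl} do not give this. We obtain it by attaching small wormholes to $F$ and to some flat tori, and then restoring the topology by surgery. The use of stable families of metrics goes back to Colin de Verdi\`ere \cite{CdV}, and our surgery argument is a version with parameters of that of B\"ar and Dahl \cite{BD} and of Ammann, Dahl and Humbert \cite{ADH}.

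Section 2 fixes the notations. In section 3 we compute the limit of a Kaluza-Klein family and find the obstruction. Section 4 contains the construction of the internal metric, and section 5 the main theorem. Centralizing fields are treated in section 6, and the Standard Model in section 7.

\section{Dirac operators on a fixed spinor bundle}
\subsection{General notations}
Manifolds are smooth, without boundary, and carry a spin structure. Semi-Riemannian ones are space and time oriented. In order to treat all dimensions at once we use Clifford-linear spinors \cite[II.7]{LM}. Let $Cl$ be the real Clifford algebra of the model tangent space of $(X,g)$, with the relation $v^2=-g(v,v)$, and let $\times$ be its anti-involution such that $v^\times=-v$. The spinor bundle $\Sp_X$ is associated with the left action of the spin group on $Cl$. It has a grading $\chi$, a right action of $Cl$, and a symmetric bilinear form, the scalar part of $a^\times b$. This form is positive definite when $g$ is, and we then write $*$ for adjoints. \emph{All operators on spinors are understood to commute with the right action.} Tensoring over $Cl$ with an irreducible complex module gives back the usual spinors and Dirac operator. We complexify without comment when we take resolvents.

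The endomorphisms of $\Sp_X$ are the left multiplications by sections of $Cl(TX)$. The odd and symmetric ones are the sections of $\bigoplus_{m\ge0}\Lambda^{3+4m}TX$. These are the \emph{centralizing fields} of \cite{Bes}, where our multiplication by $v$ is written $-i\rho(v)$. For a product we have $\Sp_{M\times F}=\Sp_M\ot\Sp_F$, and the Dirac operator of a product metric is $D_M\ot1+1\ot D_F$.

\subsection{Frame Dirac operators}\label{frames}
An automorphism $r$ of $TX$ with positive determinant defines the metric $r\cdot g=g(r^{-1}\cdot,r^{-1}\cdot)$. It transports the frames and the spin structure, so that $\Sp_X$ is also the spinor bundle of $r\cdot g$. We identify the Dirac operator of $r\cdot g$ with the \emph{frame Dirac}
$$\delta_r=(\det r)^{-1/2}D_{r\cdot g}(\det r)^{1/2},$$
which is symmetric for the volume of $g$. In the Riemannian case every metric is $r\cdot g$ for a unique positive symmetric $r$, and this is how we compare spinors for different metrics \cite{BG}.

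Let $(e_a)$ be a local $g$-frame, $\eta_a=g(e_a,e_a)=\pm1$, and let $\gamma^a$ be the multiplication by $\eta_ae_a$. In this frame spinors are $Cl$-valued functions.

\begin{lemma}
With $f_a=re_a$ and $c_{abc}=g(r^{-1}[f_a,f_b],e_c)$, one has
\begin{equation}\label{frame}
\delta_r=\sum_a\gamma^a\Big(f_a+\frac12\dv_gf_a\Big)+\frac18\sum_{a,b,c\ {\rm distinct}}c_{abc}\gamma^a\gamma^b\gamma^c.
\end{equation}
\end{lemma}
\begin{proof}
We have $D_{r\cdot g}=\sum\gamma^af_a+\frac14\sum\Gamma_{abc}\gamma^a\gamma^b\gamma^c$, where $\Gamma_{abc}=(r\cdot g)(\nabla_{f_a}f_b,f_c)$ is antisymmetric in $b,c$. The terms with $a=b$ or $a=c$ add up to $\frac12\sum\gamma^b\dv_{r\cdot g}f_b$. The others give the cubic term, since $c_{abc}=\Gamma_{abc}-\Gamma_{bac}$. The conjugation by $(\det r)^{-1/2}$ turns $\dv_{r\cdot g}$ into $\dv_g$.
\end{proof}

Suppose $X$ is Riemannian. To a field $h$ of symmetric endomorphisms and to a vector field $K$ we attach the first-order operators
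$$\dot D(h)=\frac{d}{ds}\Big|_{s=0}\delta_{\exp(sh)},\qquad L_K=K+\frac12\dv K+\frac14\sum_{i\ne j}g([K,e_i],e_j)\gamma^i\gamma^j.$$
The first is odd and symmetric. The second is even and skew, and is equal to $\nabla_K+\frac12\dv K-\frac14dK^\flat$: it is the Kosmann derivative \cite{Kos} acting on half-densities. In Euclidean coordinates \eqref{frame} gives $\dot D(h)=\sum\gamma^i(h_{ij}\partial_j+\frac12\partial_jh_{ij})$.

\subsection{Almost-commutative Dirac operators}\label{modules}
We fix $d\ge3$, and call \emph{module} a finite-dimensional graded orthogonal right module $V$ over the Clifford algebra $Cl_d$ of Euclidean $\RR^d$. Inside $\End(V)$ we distinguish the space $\mm(V)$ of odd symmetric elements (mass matrices) and the space $\uu(V)$ of even skew elements (gauge generators). Isomorphisms are even, and can be made isometric by polar decomposition.

For even $d$ this is the usual finite data of Noncommutative Geometry. Indeed, let $\Delta$ be the complex spinor module, and $J_\Delta$ the real structure whose commutant is $Cl_d$. Then $V\otimes_{Cl_d}\Delta$ is a Hilbert space with a chirality and a real structure of KO-dimension $d$. Conversely, such a space $(H,\chi_H,J)$ comes from the module $V=\{T\in{\rm Hom}_\CC(\Delta,H)\mid TJ_\Delta=JT\}$, and $\End(V)$ is the commutant of $J$.

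A module, or a bundle of modules, is \emph{massive} if it has an odd symmetric endomorphism $N$ with $N^2=1$. For a module this means that the action extends to $Cl_{d+1}$. The Grothendieck group of modules, divided by the massive ones, is $KO_d$. One reads in the table of Clifford modules that a module has class zero iff it is massive \cite{ABS}. If $F$ is a closed Riemannian $d$-manifold, the class $\alpha(F)\in KO_d$ of $\ker D_F$ does not depend on the metric \cite[II.7]{LM}. Recall that $KO_d=0$ for $d\equiv3,5,6,7$ modulo $8$.

\begin{definition}
Let $(M,g)$ be semi-Riemannian, and let $E\to M$ be a bundle of modules with a connection $\nabla$ preserving all the structure. An \emph{almost-commutative Dirac operator} is an operator
$$D=\sum_\mu\gamma^\mu\nabla_{e_\mu}+Y\quad\text{on }\Sp_M\ot E,$$
where $Y$ is an odd symmetric section of $Cl(TM)\ot\End(E)$. It is \emph{of Yang-Mills-Higgs type} if $Y=1\ot\Phi$ for a section $\Phi$ of $\mm(E)$.
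\end{definition}
The fluctuated Dirac operators of almost-commutative spectral triples are of Yang-Mills-Higgs type. Those of \cite{Bes} involve a more general $Y$.

\section{Collapsing Kaluza-Klein metrics}
From now on $F$ is a closed connected manifold of dimension $d\ge3$, with a reference Riemannian metric $g_F$.

\subsection{The limit operator}
\begin{definition}
A \emph{Kaluza-Klein datum} on $M\times F$ consists of:
\begin{enumerate}
\item a smooth family $g_x=r_x\cdot g_F$, $x\in M$, of metrics on $F$, such that the spaces $E_x=\ker D_{g_x}$ have constant dimension,
\item a $1$-form $K$ on $M$ with values in the vector fields on $F$,
\item a smooth family $h_x$ of $g_x$-symmetric endomorphisms of $TF$.
\end{enumerate}
For $\eps>0$, the associated metric $\hat g_\eps$ is the one with orthonormal frame
$$f_\mu=e_\mu+K(e_\mu),\qquad f_i=\eps^{-1}e^{\eps h}\,re_i,$$
where $(e_\mu)$ is a frame of $(M,g)$ and $(e_i)$ a frame of $(F,g_F)$.
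\end{definition}
In the traditional notation, $\hat g_\eps=g+\eps^2g_x(e^{-2\eps h}(dy-K),dy-K)$. The spaces $E_x$ form a smooth bundle of modules $E$. We regard sections of $\Sp_M\ot E$ as spinors on $M\times F$, and we write $P$ for the fibrewise orthogonal projection onto them.

\begin{definition}
A sequence of Dirac operators $A_k$ on $M\times F$ \emph{collapses to} an operator $D$ on $\Sp_M\ot E$ if the following holds.
\begin{enumerate}
\item[\rm(C1)] For all smooth compactly supported $\Psi,\Xi$ with $P\Psi=\Psi$ and $P\Xi=0$, there are smooth spinors $\Psi_k$, supported in a fixed compact set, such that $\Psi_k\to\Psi$ and $A_k\Psi_k\to D\Psi+\Xi$ uniformly.
\item[\rm(C2)] If $M$ is closed and Riemannian, $f(A_k)\to f(D)P$ in operator norm for all $f\in C_0(\RR)$.
\end{enumerate}
\end{definition}
Condition (C1) makes sense in every signature. It expresses the convergence of graphs towards $D$ on the zero modes, and towards an infinite mass on all other modes. Condition (C2) implies that eigenvalues converge with their multiplicities, so that
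\begin{equation}\label{action}
\tr f(A_k^2/\Lambda^2)\longrightarrow\tr f(D^2/\Lambda^2)
\end{equation}
for every $\Lambda>0$ and every continuous cut-off $f$ with compact support.

\begin{propo}\label{limit}
Take a Kaluza-Klein datum, and a centralizing field $Z$ on $M\times F$, possibly zero. When $\eps\to0$, the operator $D_{\hat g_\eps}+Z$ collapses to
$$D=\sum_\mu\gamma^\mu\nabla_{e_\mu}+1\ot\Phi+PZP,\qquad\nabla=\nabla^0+PL_KP,\qquad\Phi=P\dot D(h)P.$$
Here $L_K$ and $\dot D(h)$ refer to $g_x$, and the connection $\nabla^0$ depends only on $(g_x)$.
\end{propo}
\begin{proof}
We apply \eqref{frame} with the reference metric $g+g_F$. Put $B=1\ot D_{g_x}$ and $K_\mu=K(e_\mu)$, and write $D_M$ for $D_M\ot1$. The terms with only vertical indices give $\eps^{-1}B+1\ot\dot D(h)+O(\eps)$. Those with only horizontal indices give $D_M+\sum\gamma^\mu(K_\mu+\frac12\dv K_\mu)$. The brackets $[f_\mu,f_i]$ and $[f_i,f_j]$ are vertical, so that $c_{\mu i\nu}=c_{ij\mu}=0$. Moreover $c_{\mu\nu i}=O(\eps)$, and
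$$c_{\mu ij}=g_F(r^{-1}e_\mu(r)e_i,e_j)+g_x([K_\mu,re_i],re_j)+O(\eps).$$
Hence $A_\eps:=D_{\hat g_\eps}+Z=D_M+\eps^{-1}B+Q_\eps$, where $Q_\eps$ is a first-order operator which only differentiates along $F$, is smooth in $\eps\ge0$, and satisfies
$$Q_0=\sum_\mu\gamma^\mu(\Omega_\mu+L_{K_\mu})+1\ot\dot D(h)+Z.$$
The bivectors $\Omega_\mu$ come from the first term of $c_{\mu ij}$. With $\nabla^0=P(d+\Omega)P$ we get $D=P(D_M+Q_0)P$.

The operator $B$ is invertible on the kernel of $P$. Put
$$\Psi_\eps=\Psi+\eps B^{-1}\big(\Xi-(1-P)(D_M+Q_0)\Psi\big).$$
Then $A_\eps\Psi_\eps=D\Psi+\Xi+O(\eps)$, which is (C1).

Now let $M$ be closed and Riemannian. The symmetric operator $\Theta=D_MB+BD_M$ is vertical of order one, and $P\Theta P=0$. By ellipticity along the fibres, $|\bra\Theta\psi,\psi\ket|\le C\|\psi\|\|B\psi\|$ and $\|Q_\eps\psi\|\le C(\|B\psi\|+\|\psi\|)$. Expanding $\|(D_M+\eps^{-1}B)\psi\|^2$, we obtain for small $\eps$
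\begin{equation}\label{apriori}
\|D_M\psi\|+\eps^{-1}\|B\psi\|\le C(\|A_\eps\psi\|+\|\psi\|).
\end{equation}
Let $z=\pm i$, let $\eps_k\to0$, let $(\phi_k)$ be bounded in $L^2$, and put $\psi_k=(A_{\eps_k}-z)^{-1}\phi_k$. After extraction $\phi_k\to\phi$ weakly. By \eqref{apriori} and Rellich's theorem we may also assume that $\psi_k\to\psi=P\psi$ strongly. Pairing the equation with $\Psi_{\eps_k}$, constructed for $\Xi=0$, we find $(D-z)\psi=P\phi$. Since $(D-z)^{-1}P$ is compact, $\psi_k-(D-z)^{-1}P\phi_k\to0$. The sequences were arbitrary, so (C2) holds for the functions $(\cdot\mp i)^{-1}$. These generate $C_0(\RR)$.
\end{proof}

We say that an operator is a \emph{Kaluza-Klein limit with internal space $F$} if it is obtained in this way with $Z=0$, up to an isomorphism of $E$.

\subsection{The topological obstruction}
\begin{definition}
A bundle of modules $E\to M$ is \emph{$F$-admissible} if there are a massive bundle $E'$ and a module $V$ of class $\alpha(F)$ such that $E\oplus E'\simeq M\times V$.
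\end{definition}

We will use Schur complements twice. Let $\Pi$ be the spectral projection of $D_F$ for an interval $[-\Lambda,\Lambda]$, let $V$ be its range, and $\Pi'=1-\Pi$. If $\Pi'\delta_r\Pi'$ is invertible on the range of $\Pi'$, we define on $V$
\begin{equation}\label{schur}
j_r=1-(\Pi'\delta_r\Pi')^{-1}\Pi'\delta_r,\qquad T_r=\Pi\delta_rj_r\in\mm(V).
\end{equation}
Then $j_r$ is an isomorphism from $\ker T_r$ onto $\ker\delta_r$.

\begin{propo}\label{necessary}
If $M$ is closed, the bundle $E$ of a Kaluza-Klein datum is $F$-admissible.
\end{propo}
\begin{proof}
As $r_x$ is positive and symmetric, $\delta_{r_x}D_F+D_F\delta_{r_x}$ has the positive scalar principal symbol $2g_F(r_x\xi,\xi)$. G\aa rding's inequality gives
$$\bra\delta_{r_x}\psi,D_F\psi\ket\ge c\|D_F\psi\|^2-C\|\psi\|^2,$$
with $c>0$ and $C$ independent of $x$. For large $\Lambda$, the self-adjoint operators $\Pi'\delta_{r_x}\Pi'$ are therefore invertible. By \eqref{schur}, $E$ is isomorphic to the subbundle $\ker T_{r_x}$ of $M\times V$. Its orthogonal complement is massive, with $N$ the sign of $T_{r_x}$. Likewise the complement of $\ker D_F$ in $V$ is massive, so $V$ has class $\alpha(F)$.
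\end{proof}

\section{Internal spaces with prescribed couplings}
\subsection{Full modules and versal families}
Proposition \ref{limit} tells us what to ask of the internal metric.

\begin{definition}
Let $V$ be a module of smooth spinors on a closed Riemannian $d$-manifold $X$, and $P$ the orthogonal projection onto it. We say that $V$ is \emph{full} if:
\begin{enumerate}
\item every element of $\uu(V)$ is $PL_KP$ for some vector field $K$,
\item every element of $\mm(V)$ is $P\dot D(h)P$ for some symmetric $h$,
\item every element of $\End(V)$ is $PbP$ for some section $b$ of $Cl(TX)$, and $b$ can be taken to be a real function if the element is even and symmetric.
\end{enumerate}
\end{definition}
Fullness passes to submodules and is invariant under rescaling of the metric. After an integration by parts, the matrix elements between $\phi$ and $\psi$ are integrals of $K$, $h$ or $b$ against expressions which are bilinear in $(\phi,\psi)$ and contain at most one derivative. This has two consequences. First, fullness can be witnessed by finitely many fields $K,h,b$ which vanish near any given submanifold of positive codimension. Second, it persists if the spinors are slightly perturbed in $H^1$, and the metric in $C^\infty$, near the support of these fields.

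The goal of this section is the following result.

\begin{theorem}\label{internal}
For every module $V$ of class $\alpha(F)$, there is a metric on $F$ whose space of harmonic spinors is full and isomorphic to $V$.
\end{theorem}

A large kernel does not survive a perturbation of the metric, so we work with families. Let $\BB$ be the closed unit ball of $\mm(V)$ for the operator norm.

\begin{definition}
A \emph{versal family} for $V$ on $X$ is a smooth family of metrics $g_t$, $t\in\BB$, together with a continuous family of even isometries $I_t$ from $V$ onto the spectral subspace of $D_t:=D_{g_t}$ for $[-2,2]$, such that $I_t(V)$ is full and
\begin{equation}\label{versal}
\|I_t^*D_tI_t-t\|<1/2\quad\text{for all }t\in\BB.
\end{equation}
\end{definition}
A smooth bundle of closed manifolds over $\BB$ is trivial, so we may let the manifold depend smoothly on $t$ as well. If $T\in\mm(V)$ and $\|T\|\le1/2$, the map $t\mapsto t-I_t^*D_tI_t+T$ sends $\BB$ to itself. By Brouwer's theorem,
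\begin{equation}\label{brouwer}
\text{there exists }t\in\BB\text{ such that }I_t^*D_tI_t=T.
\end{equation}

\subsection{Surgery}
We begin with an estimate on thin regions. Let $Q$ be a disc or an interval with any metric $g_Q$, and let $S^l$, $l\ge1$, be the unit sphere with the bounding spin structure. Consider a metric $w^2(g_Q+g_{S^l})$ on the $d$-manifold $Q\times S^l$. If $\psi$ has compact support and $0<w\le s$ on this support, then
\begin{equation}\label{thin}
\|\psi\|\le2s\|D\psi\|.
\end{equation}
Indeed, the eigenvalues of the sphere have modulus at least $l/2$. The Dirac operator $D_0$ of the product metric thus satisfies $\int|D_0\phi|^2\ge\frac14\int|\phi|^2$. Writing $\psi=w^{-(d-1)/2}\phi$, conformal covariance gives $\|\psi\|^2=\int w|\phi|^2$ and $\|D\psi\|^2=\int w^{-1}|D_0\phi|^2$, and \eqref{thin} follows.

\begin{lemma}\label{pinch}
Let $\Sigma$ be a closed submanifold of codimension at least $2$ in a closed manifold $X$. Let $g_k\to g$ smoothly, and let $\varrho_k$ be the $g_k$-distance to $\Sigma$. Let $X_k$ be closed Riemannian spin manifolds which contain $(\{\varrho_k\ge\sigma_k\},g_k)$, with $\sigma_k\to0$. Suppose there is $R>0$ such that \eqref{thin} holds on $X_k$ whenever $\sigma_k\le s<R$ and $\psi$ vanishes on $\{\varrho_k\ge s\}$. Then
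$$\|f(D_{X_k})-J_kf(D_g)J_k^*\|\to0\quad\text{for all }f\in C_0(\RR),$$
where $J_k$ is the restriction to $\{\varrho_k\ge\sigma_k\}$ followed by the extension by zero.
\end{lemma}
\begin{proof}
Let $z=\pm i$, let $\phi_k\in L^2(X_k)$ be bounded, and $\psi_k=(D_{X_k}-z)^{-1}\phi_k$. After extraction, $J_k^*\phi_k\to\phi$ and $J_k^*\psi_k\to\psi$ weakly. By interior elliptic estimates the second convergence is strong on compact subsets of $X\setminus\Sigma$, and $(D_g-z)\psi=\phi$ there. In codimension at least $2$, the spinors vanishing near $\Sigma$ are dense in $H^1$. Hence the equation holds on $X$, and $\psi=(D_g-z)^{-1}\phi$.

Let $\theta$ be a cut-off on $X_k$ which vanishes on $\{\varrho_k\ge s\}$, equals $1$ outside $\{\varrho_k\ge s/2\}$, and has $|d\theta|\le4/s$. By \eqref{thin},
$$\|\theta\psi_k\|\le2s\|D_{X_k}\psi_k\|+8\|\psi_k\|_{L^2(s/2\le\varrho_k\le s)}.$$
The upper limit of the right-hand side is at most $Cs$ plus $8$ times the norm of $\psi$ on the $2s$-neighbourhood of $\Sigma$. This tends to zero with $s$, so $\|\psi_k-J_k\psi\|\to0$. As $(D_g-z)^{-1}$ is compact, the claim follows for $f=(\cdot-z)^{-1}$. The functions for which it holds form a closed algebra, because $J_k^*J_k\to1$ strongly and $f(D_g)$ is compact.
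\end{proof}

\begin{propo}\label{surgery}
Let $X'$ be obtained from $X$ by a spin surgery along a sphere $\Sigma$ of codimension at least $2$. If $X$ has a versal family $(g_t,I_t)$ for $V$, then $X'$ has one, $(g_t',I_t')$. We can ask that $g_t'=g_t$ outside any given neighbourhood of $\Sigma$, and that $I_t'$ be arbitrarily close to $I_t$ in $H^1$ on any given compact subset of $X\setminus\Sigma$.
\end{propo}
\begin{proof}
We modify the family twice. Each modification takes place in a neighbourhood of $\Sigma$ whose radius tends to zero with a parameter $\sigma$. It comes with partial isometries $J$ between the $L^2$-spaces, which are strongly continuous in $t$, are the identity outside this neighbourhood, and satisfy
\begin{equation}\label{close}
f(D_t')-Jf(D_t)J^*\to0\quad\text{uniformly in }t,\text{ for all }f\in C_0(\RR).
\end{equation}
Let us first see that this is enough. By \eqref{versal}, the spectrum of $D_t$ stays away from $\pm2$, hence so does that of $D_t'$ for small $\sigma$. Let $\Pi_t'$ be the spectral projection of $D_t'$ for $[-2,2]$, and $I_t'$ the polar part of $\Pi_t'JI_t$. By \eqref{close}, $I_t'$ is an isometry onto the range of $\Pi_t'$, and
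$$I_t'-JI_t\to0,\qquad D_t'I_t'-JD_tI_t\to0$$
uniformly in $t$. Thus \eqref{versal} persists. Interior elliptic estimates give $I_t'-I_t\to0$ in $H^1$ on compact subsets of $X\setminus\Sigma$. Since $\BB$ is compact, fullness persists too.

\emph{First modification.} We make the metrics products near $\Sigma$, as in \cite{ADH}. Orthonormalize the normal framing for $g_t$ and use normal exponential coordinates. The difference between $g_t$ and the product of $g_t|_\Sigma$ with the Euclidean metric vanishes on $\Sigma$. We remove it with a cut-off at scale $\sigma$. This changes the metric by $O(\sigma)$ and its first derivatives by $O(1)$, on a set whose volume tends to zero. By \eqref{frame} and the H\"older and Sobolev inequalities, $D_t'-D_t\to0$ as an operator $H^1\to L^2$, uniformly in $t$. This gives \eqref{close}, with $J$ the identification of section \ref{frames}.

\emph{Second modification.} Let $\varrho$ be the distance to $\Sigma$, and $l+1$ the codimension. For $\varrho<R$ the metric now reads
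$$\varrho^2\big(\varrho^{-2}(g_t|_\Sigma+d\varrho^2)+g_{S^l}\big).$$
Remove $\{\varrho<\sigma\}$ and glue in the handle. The region $\{\varrho<R\}$ is replaced by $Q\times S^l$, where $Q$ is the union of $\Sigma\times[\sigma,R)$ and a disc. Extend $\varrho^{-2}(g_t|_\Sigma+d\varrho^2)$ to a metric $g_Q$ on $Q$, and $\varrho$ to a positive function $w$ with $w\le\sigma$ on the disc, smoothly in $t$. We set $g_t'=w^2(g_Q+g_{S^l})$. The factor $S^l$ has the bounding spin structure, since it bounds a normal ball in $X$. Thus \eqref{thin} holds, and lemma \ref{pinch} applies to all sequences $\sigma_k\to0$, $t_k\to t$. This gives \eqref{close}.
\end{proof}

\subsection{Wormholes}
We now create a versal family. A wormhole couples the values of harmonic spinors at its two mouths, and enough of them will produce any coupling.

\begin{propo}\label{worm}
Let $X$ be a closed Riemannian $d$-manifold, each component of which contains a flat ball, and let $V=\ker D_X$. Some manifold obtained from $X$ by spin surgeries along $0$-spheres has a versal family for $V$.
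\end{propo}
\begin{proof}
\emph{Step 1: the mouths.} On the flat balls we use parallel frames, so that the evaluation at a point $p$ is a map $\ev_p:V\to Cl_d$. By unique continuation \cite{Aron}, the direct sum $\ev$ of finitely many of these maps is injective. Every element of $\End(V)$ can then be written $\ev^*A\ev$, with $A$ a matrix over $Cl_d$. We list the triples $(p_j,q_j,u_j)$, where $(p_j,q_j)$ runs over all pairs of the chosen points and $u_j$ over all odd monomials $\pm e_{i_1}\cdots e_{i_k}$. For $z\in Cl_d$, put
$$A_j(z)=\ev_{p_j}^*\,zu_j\,\ev_{q_j},\qquad T_j=A_j(1)+A_j(1)^*.$$
Then:
\begin{enumerate}
\item[(a)] the $A_j(e_1)$ span the even part of $\End(V)$, and the $A_j(e_1e_2)$ span the odd part;
\item[(b)] every element of $\mm(V)$ is a non-negative combination of the $T_j$.
\end{enumerate}
Both properties are open, so we can move the points slightly and assume that all the $p_j$ and $q_j$ are distinct. Applying (b) to $-\sum T_j$, we find a linear relation among the $T_j$ with strictly positive coefficients. Choose coefficients representing $t$ which are linear in $t$, and add a large multiple of this relation. We obtain affine functions $m_j>0$ on $\BB$ such that
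\begin{equation}\label{weights}
{\rm vol}(S^{d-1})\sum_jm_j(t)T_j=t.
\end{equation}
For small $\tau>0$ we define radii $\ell_j$ by $\ell_j^{d-1}=\tau m_j(t)$. All the estimates below hold as $\tau\to0$, uniformly in $t$.

\emph{Step 2: the gluing.} Take disjoint flat balls of a fixed radius $R$ around the points. We drop the index $j$, and let $x$ and $y$ be the coordinates centred at $p$ and $q$. Remove $\{|x|\le\ell^2/R\}$ and $\{|y|\le\ell^2/R\}$, and identify the remaining annuli through the orientation preserving conformal map
$$y=-\ell^2\,u^{-1}xu/|x|^2.$$
Put $\nu=x/|x|$ and $\nu'=y/|y|$. The differential of this map is a positive multiple of $v\mapsto(\nu u)^{-1}v(\nu u)$. We may therefore glue the spinor bundles by the rule
$$\psi_{(x)}=\nu u\,\psi_{(y)},\quad\text{equivalently}\quad\psi_{(y)}=\nu'u^*\psi_{(x)},$$
between components in the two frames. Exchanging the mouths thus exchanges $u$ and $u^*=u^{-1}$. On the neck we take the metric $a^2dx^2$, where $a$ is a fixed positive function of $|x|/\ell$. We require that this metric be $dx^2$ for $|x|\ge2\ell$ and $dy^2$ for $|y|\ge2\ell$, and that $a|x|\le2\ell$ in between. It is $(a|x|)^2$ times the metric of a cylinder, so \eqref{thin} and lemma \ref{pinch} apply.

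Call $D$ the new Dirac operator. Choose $\mu>0$ such that $D_X$ has no non-zero eigenvalue in $[-2\mu,2\mu]$, and let $\Pi$ be the spectral projection of $D$ for $[-\mu,\mu]$. For small $\tau$ it has rank $\dim V$ and is continuous in $t$.

\emph{Step 3: the mass matrix.} For $\psi\in V$, write $\psi(x)$ and $\psi(y)$ for its expressions near $p$ and near $q$. Let $\theta$ be a cut-off which equals $1$ on $[0,R/2]$ and vanishes near $R$. We define $U\psi$ to be $\psi$ outside the necks, and on each neck, in the $x$-frame,
$$U\psi=a^{-\frac{d-1}2}\Big(\theta(|y|)\,\psi(x)+\theta(|x|)\,\ell^{d-1}\kappa(x)\,u\,\psi(y)\Big),\qquad\kappa(x)=\frac{x}{|x|^d}.$$
This formula keeps its form when the mouths are exchanged. The spinors $U\psi$ are uniformly bounded and converge to $\psi$ away from the mouths, so $U^*U\to1$.

Without the cut-offs, both terms would be harmonic by conformal covariance. Hence $DU\psi$ is supported in the annuli $R/2\le|x|\le R$ and $R/2\le|y|\le R$. On the first one,
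$$DU\psi=-\ell^{d-1}\theta'(|x|)\,|x|^{1-d}\,u\big(\psi(q)+o(1)\big).$$
In particular $\|DU\|=O(\tau)$. For $\phi\in V$ we have $U\phi=\phi+O(\tau)$ on this annulus, and the mean of $\phi$ over each sphere $|x|={\rm const}$ is $\phi(p)$. The annulus thus contributes
$${\rm vol}(S^{d-1})\,\ell^{d-1}\bra\phi(p),u\psi(q)\ket+o(\tau)$$
to $\bra U\phi,DU\psi\ket$, and the other annulus contributes the adjoint term. By \eqref{weights}, $U^*DU=\tau(t+o(1))$.

We also have $\|(1-\Pi)U\|\le\mu^{-1}\|DU\|=O(\tau)$. It follows that $I_t=\Pi U(U^*\Pi U)^{-1/2}$ is an isometry onto the range of $\Pi$, and that $U^*\Pi DU=U^*DU+O(\tau^2)$. Therefore
$$I_t^*DI_t=\tau(t+o(1)).$$
Multiplying the metric by $\tau^2$ divides $D$ by $\tau$. For small $\tau$ this gives \eqref{versal}, and sends the rest of the spectrum out of $[-2,2]$.

\emph{Step 4: fullness.} We argue before the rescaling, on the part $2\ell<|x|<5\ell$ of one neck, which we dilate by $1/\ell$. Both $(1-\Pi)U\psi$ and its image by $D$ have norm $O(\ell^{d-1})$. After the dilation these norms are $O(\ell^{d/2-1})$, which tends to zero because $d\ge3$. By interior elliptic estimates,
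$$(I_t\psi)(\ell x)\longrightarrow\psi(p)+\kappa(x)\,u\psi(q)\quad\text{in }H^1_{\rm loc}(2<|x|<5).$$
We compute matrix elements between these limits. Let $w\ge0$ be a non-zero radial function supported in $3\le|x|\le4$. In each case below, the terms containing $\kappa$ twice or not at all are odd in $x$, and integrate to zero.

Take $K=w\nu_1\nu$. As $L_K$ is skew, its matrix is $A(z)-A(z)^*$ with $z=\int L_K\kappa$. The field $\kappa$ is closed and divergence free. Integrating by parts, the trivector part of $\int dK^\flat\,\kappa$ vanishes, and its vector part is
$$\sum_{i,k}\int(\partial_iK_k-\partial_kK_i)\kappa_ie_k=\int\partial_K\kappa.$$
Also $\int(\partial_K\kappa+\frac12(\dv K)\kappa)=\frac12\int\partial_K\kappa$. Thus
$$z=\frac14\int\partial_K\kappa=\frac{1-d}4\int w|x|^{-d}\nu_1\nu,$$
which is a non-zero multiple of $e_1$.

Take $h=w\,\nu\otimes\nu$. Then $\bra\phi,\dot D(h)\psi\ket=\frac12\int w(\bra\phi,\nu\partial_\nu\psi\ket+\bra\nu\partial_\nu\phi,\psi\ket)$. Since $\nu\partial_\nu\kappa=(d-1)|x|^{-d}$, the matrix is a positive multiple of $T=A(1)+A(1)^*$.

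The function $b=w\nu_1$ gives a positive multiple of $A(e_1)+A(e_1)^*$.

Finally, let $z$ be a $k$-vector with $k=1$ or $2$. The mean of $\nu z\nu$ over the unit sphere is $-cz$, where $c=(-1)^k(d-2k)/d$ satisfies $|c|<1$. Take $b=w(c\nu z-z\nu)$. Then $\int\kappa b=0$, while $\int b\kappa$ is a positive multiple of $(1-c^2)z$. The matrix is thus a positive multiple of $A(z)$.

By (a) and (b), the matrices obtained from all the necks span the required spaces. The dilation only multiplies matrix elements by constants, so $I_t(V)$ is full for small $\tau$.
\end{proof}

\subsection{Proof of theorem \ref{internal}}
Give $F$ a metric which is flat on some ball. Let $X$ be the disjoint union of $F$ and $2m$ flat tori with the trivial spin structure, $m$ of each orientation. Then $X$ is spin bordant to $F$, and $\hat V:=\ker D_X=\ker D_F\oplus Cl_d^{2m}$.

Every irreducible module is a summand of $Cl_d$, so $\hat V\simeq V\oplus V'$ for large $m$. The module $Cl_d$ is massive, as the left multiplication by $e_1e_2e_3$ shows. Hence $V'$ has class zero, and there is $N\in\mm(V')$ with $N^2=1$.

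Proposition \ref{worm} gives a versal family for $\hat V$ on a manifold which is spin bordant to $F$. Now a closed connected spin manifold of dimension at least $3$ can be obtained from any non-empty spin bordant manifold by spin surgeries of codimension at least $2$ \cite[section 4]{ADH}. By proposition \ref{surgery}, $F$ has a versal family for $\hat V$. We apply \eqref{brouwer} to $T=0\oplus\frac12N$. The kernel of the resulting operator is $I_t(V)$, which is a submodule of a full module.\qed

\section{The realization theorem}
\subsection{Characterization of Kaluza-Klein limits}
\begin{theorem}\label{main}
Let $M$ be a semi-Riemannian spin manifold, and $F$ a closed connected spin manifold of dimension $d\ge3$. Let $D$ be an almost-commutative Dirac operator of Yang-Mills-Higgs type on $\Sp_M\ot E$. If $E$ is $F$-admissible, then $D$ is a Kaluza-Klein limit with internal space $F$. If $M$ is closed, the converse is true.

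When $E=M\times V$ with $V$ of class $\alpha(F)$, the metrics $g_x$ can all be taken equal to one metric, which depends only on $F$ and $V$.
\end{theorem}
\begin{proof}
The converse is proposition \ref{necessary}. Suppose that $E\oplus E'=M\times V$, with $V$ of class $\alpha(F)$ and $N$ an odd symmetric involution of $E'$. By theorem \ref{internal} we can choose $g_F$ with a full kernel, which we identify with $V$.

Choose a linear map $t\mapsto h(t)$ on $\mm(V)$ such that the compression of $\dot D(h(t))$ to $V$ is $t$, and put $r(t)=\exp h(t)$. For small $t$ we may use \eqref{schur} with $\Lambda=0$. The map $t\mapsto T_{r(t)}=t+O(\|t\|^2)$ is smooth, hence is a local diffeomorphism at $0$. Moreover $j_{r(t)}$ tends to the inclusion in $H^1$, so that $j_{r(t)}(V)$ is full for $r(t)\cdot g_F$ when $t$ is small.

Fix a small $s>0$. Define $t(x)$ by $T_{r(t(x))}=0\oplus sN_x$, and put $g_x=r(t(x))\cdot g_F$. The kernels $\ker D_{g_x}=j_{r(t(x))}(E_x)$ are full, and they form a bundle isomorphic to $E$. If $E'=0$ we have $g_x=g_F$.

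Let $\nabla$ and $\Phi$ be the connection and the Higgs field of $D$. The difference $\nabla-\nabla^0$ is a $1$-form with values in $\uu(E)$. It remains to solve
$$PL_KP=\nabla-\nabla^0,\qquad P\dot D(h)P=\Phi.$$
By fullness these equations have smooth solutions near each point of $M$. They are linear over $C^\infty(M)$, so a partition of unity gives global solutions. We conclude by proposition \ref{limit}.
\end{proof}

Suppose that $d\equiv6$ modulo $8$. In the dictionary of section \ref{modules}, $J^2=1$ and $J$ exchanges the two chiralities. A bundle of modules $E$ is then the same thing as a hermitian vector bundle $E^+$, the bundle of fermions of positive chirality. An odd symmetric involution $N$ corresponds to a real structure $JN$ on $E^+$. Since $KO_d=0$, we obtain:

\begin{cor}\label{six}
For $d\equiv6$ modulo $8$, the bundle $E$ is $F$-admissible iff $E^+$ is \emph{stably real}, that is, iff $E^+\oplus(R\otimes\CC)$ is trivial for some real vector bundle $R$. This condition does not depend on $F$.
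\end{cor}

\subsection{Light gauge bosons with chiral couplings}
In the Einstein-Hilbert action of a Kaluza-Klein metric, the gauge boson attached to a vector field $K$ has a kinetic term with coefficient $\int_F|K|^2$. Its mass term is the integral of a quadratic expression in the Lie derivative of the internal metric along $K$ \cite{Bap1}. One might expect the Atiyah-Hirzebruch theorem to have a quantitative form, in which chiral couplings would force a mass of the order of the Kaluza-Klein scale. This is not the case.

\begin{theorem}\label{light}
Let $g_0$ be a metric on $F$ with invertible Dirac operator, and $\mathfrak g$ a Lie algebra of Killing fields of $g_0$. Let $V$ be a module of class zero, and $\pi:\mathfrak g\to\uu(V)$ any representation. For all small $s>0$ there are a metric $g_s$ on $F$ and a linear map $\xi\mapsto K_\xi$ from $\mathfrak g$ to vector fields, such that:
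\begin{enumerate}
\item $\ker D_{g_s}\simeq V$ and $PL_{K_\xi}P=\pi(\xi)$, and the non-zero eigenvalues are bounded away from zero independently of $s$;
\item $g_s=g_0$ and $K_\xi=\xi$ outside a $g_0$-ball of radius $s$;
\item the integral of $|K_\xi|^2+|\nabla K_\xi|^2$ over this ball, computed with $g_s$, is $O(s^{d-2})$.
\end{enumerate}
\end{theorem}
\begin{proof}
Rescale $g_0$ so that its Dirac operator has no spectrum in $[-2,2]$. Let $g_S$ be a metric on $S^d$ with full kernel $V$, and take $h(t)$ as in the previous proof. Choose vector fields $K_a$ on $S^d$ which vanish near a point $o$, and such that the $PL_{K_a}P$ form a basis of $\uu(V)$.

The metric $s^2(e^{sh(t)}\cdot g_S)$ has the Dirac operator $s^{-1}\delta_{\exp(sh(t))}$. By first-order perturbation theory, its part in $[-2,2]$ is $t+O(s)$, with eigenspaces converging to $V$. For small $s$ these metrics, together with $g_0$, thus form a versal family for $V$ on $S^d\sqcup F$. The operators $L_{K_a}$ are not affected by the factor $s^2$, so their compressions are close to the given basis.

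We form the connected sum at $o$ and at the centre of the ball, using proposition \ref{surgery} with a neighbourhood which is very small compared with $s$. Then we apply \eqref{brouwer} with $T=0$. This defines $g_s$. Let $\theta$ be a function on $F$ which vanishes on the ball of radius $s/2$, equals $1$ outside the ball of radius $s$, and has $|d\theta|\le4/s$. We look for $K_\xi=\theta\xi+\sum c_a(\xi)K_a$. By proposition \ref{surgery} we can assume that the compression of $L_{\theta\xi}$ is small, and that those of the $L_{K_a}$ are still close to the given basis. The equation $PL_{K_\xi}P=\pi(\xi)$ then determines linear forms $c_a$, which are bounded independently of $s$. In the integral of point 3, the field $\theta\xi$ contributes $O(s^{d-2})$ and the $K_a$ contribute $O(s^d)$.
\end{proof}

For instance, $\uu(3)\oplus\uu(2)$ acts faithfully by Killing fields on the round sphere $S^{14}$. Since $14\equiv6$ modulo $8$, we can take for $\pi$ the chiral representation of the Standard Model extended by $B-L$.

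\section{The centralizing fields}
A term $Y$ which is not of Yang-Mills-Higgs type does not come from a Kaluza-Klein datum. We now show that it comes from oscillating metrics. The oscillation is a twist in the manner of Nash \cite{Nash}. On the flat $3$-torus, its effect on the Dirac operator was computed by Downes, Levitin and Vassiliev \cite{DLV}.

\begin{propo}\label{dense}
Let $Z$ be a centralizing field on a semi-Riemannian manifold $(X,g)$. There are automorphisms $r_k$ of $TX$ and even sections $W_k$ of $Cl(TX)$ such that, locally uniformly, $r_k\to1$, $W_k\to1$, and the coefficients of $W_k^\times\delta_{r_k}W_k$ converge to those of $D_g+Z$. If $Z$ is a trivector field one can take $W_k=1$.
\end{propo}
\begin{proof}
Say that $Z$ is attainable if the conclusion holds. By a diagonal argument it is enough to treat fields with compact support. Such a field is a finite sum of \emph{elementary} ones, $u\,\xi\gamma^1\cdots\gamma^{4m+2}$. Here $\xi$ is the non-isotropic gradient of a local function $\varphi$, the vectors $e_1,\ldots,e_{4m+2}$ of the frame lie in $\ker d\varphi$, and the function $u$ has small support. To see this, take coordinates which are orthonormal at a point, let $\varphi$ be one of them, and orthonormalize the other coordinate vector fields. The resulting multivectors span near this point, and we use a partition of unity.

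\emph{Trivectors.} Consider $u\,\xi\gamma^1\gamma^2$. Define symmetric endomorphisms by $h_1e_1=e_1$, $h_1e_2=-e_2$, $h_2e_1=\eta_2e_2$, $h_2e_2=\eta_1e_1$, and by zero on the other vectors of the frame. Let $v$ be a compactly supported function equal to $2$ on the support of $u$. Put
$$h(t)=u\cos t\,h_1+v\sin t\,h_2,\qquad r=1+\lambda^{-1/2}h(\lambda\varphi).$$
A prime will denote $\partial_t$, and $\varphi_a=e_a\varphi$. The range of $h$ lies in $\ker d\varphi$. Hence $f_a\varphi=\varphi_a$ and $\dv f_a=\dv e_a+O(\lambda^{-1/2})$. The coefficient $c_{abc}$ differs from its value for $r=1$ by
$$\varphi_an_{bc}-\varphi_bn_{ac}+O(\lambda^{-1/2}),\qquad n_{bc}=g\big((\lambda^{1/2}h'-hh')e_b,e_c\big).$$
Only the antisymmetric part of $n$ enters \eqref{frame}. Since $h'$ is symmetric and $[h,h']=uv[h_1,h_2]$, this part is given by $n_{12}-n_{21}=2uv$. Therefore $\delta_r\to D_g+\frac12uv\,\xi\gamma^1\gamma^2=D_g+u\,\xi\gamma^1\gamma^2$ as $\lambda\to\infty$.

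Suppose now that $\delta_{r_k}\to D_g+Z$ with $r_k\to1$. We orthonormalize $e_1,e_2$ for $r_k\cdot g$ and apply the construction to this metric. In the limit $\lambda\to\infty$ it adds to $\delta_{r_k}$ a field, which tends to $u\,\xi\gamma^1\gamma^2$ as $k\to\infty$. A diagonal sequence attains $Z+u\,\xi\gamma^1\gamma^2$. All trivector fields are thus attainable with $W_k=1$.

\emph{Higher degrees.} Let $m\ge1$, and let $\mathcal Z$ be the space of compactly supported centralizing fields of degree less than $4m+3$. Suppose that all the elements of $Z+\mathcal Z$ are attainable. Let $Z'=u\,\xi a_1a_2$ be elementary, with $a_1=\gamma^1\gamma^2\gamma^3$ and $a_2=\gamma^4\cdots\gamma^{4m+2}$. The elements $\xi,a_1,a_2$ anticommute. This time take $v=g(\xi,\xi)$ on the support of $u$, and put
$$C(t)=\xi^{-1}(u\cos t\,a_1+v\sin t\,a_2),$$
$$W=1+\lambda^{-1/2}C+\tfrac12\lambda^{-1}C^2,\qquad Z_\lambda=-\lambda^{1/2}\xi C'\in\mathcal Z,$$
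where $C$ and $C'$ are evaluated at $t=\lambda\varphi$. In $W^\times(D_g+Z+Z_\lambda)W$ the terms of order $\lambda^{1/2}$ cancel. The coefficients converge to those of
$$D_g+Z+\tfrac12\xi[C,C']=D_g+Z-uv\,\xi^{-1}a_1a_2=D_g+Z+Z'.$$
For each $\lambda$ the field $Z+Z_\lambda$ is attainable, and the operation $A\mapsto W^\times AW$ preserves convergence of coefficients. So a diagonal sequence attains $Z+Z'$. The same argument applies to every element of $Z+\mathcal Z$. We conclude by induction on the number of elementary terms, and then on $m$.
\end{proof}

\begin{rem}
Conversely, a smooth limit of such operators is odd and symmetric, and has the principal symbol of $D_g$. It is therefore of the form $D_g+Z$. So the centralizing fields which Besnard finds on a manifold are exactly what this limiting process adds to General Relativity.
\end{rem}

\begin{theorem}\label{whole}
If $E$ is $F$-admissible, then for \emph{every} almost-commutative Dirac operator $D$ on $\Sp_M\ot E$ there are metrics on $M\times F$ whose Dirac operators collapse to $D$. They have the form $r_k\cdot\hat g_{\eps_k}$ for some Kaluza-Klein datum, where $\eps_k\to0$, and $r_k\to1$ locally uniformly in the frames $(f_\mu,f_i)$.
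\end{theorem}
\begin{proof}
The proof of theorem \ref{main} gives a datum with full kernels whose limit is $D-Y$. By fullness and a partition of unity, $Y=PZP$ for some section $Z$ of $Cl(TM)\ot Cl(TF)$. We may replace $Z$ by its odd symmetric part, which is a centralizing field. By proposition \ref{limit}, $A_k=D_{\hat g_{\eps_k}}+Z$ collapses to $D$.

For each $k$, apply proposition \ref{dense} to $\hat g_{\eps_k}$. We obtain a metric $r_k\cdot\hat g_{\eps_k}$ with Dirac operator $\delta_k$, and a field $W_k$. We can ask that $r_k-1$, $W_k-1$ and the coefficients of $W_k^\times\delta_kW_k-A_k$ be smaller than $1/k$ on the $k$-th set of a compact exhaustion. The spinors $\Psi_{\eps_k}$ of proposition \ref{limit} are bounded in $C^1$, so the $W_k\Psi_{\eps_k}$ satisfy (C1) for $\delta_k$. If $M$ is closed and Riemannian, the identity
$$(\delta_k-z)^{-1}=W_k(W_k^*\delta_kW_k-zW_k^*W_k)^{-1}W_k^*$$
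shows that we can also ask the resolvents of $\delta_k$ and $A_k$ at $z=\pm i$ to differ by less than $1/k$. This gives (C2).
\end{proof}

\section{The Standard Model}
\subsection{The Dirac operator}
The finite Hilbert space of the Euclidean model \cite{CCM} has KO-dimension $6$, so that it defines a module $V$ over $Cl_6$. Its part of positive chirality consists of the right-handed particles and of the antiparticles of the left-handed ones.

The Lorentzian model of \cite{Bes} uses the convention in which spacelike vectors have negative square. Reversing the sign of a metric amounts to twisting the Clifford product by $(-1)^{|a||b|}$. This leaves the spinor bundle unchanged, and replaces the bilinear form by $(\cdot,\chi\,\cdot)$ and a Dirac operator $D$ by $\chi D$. It has no effect on (C1). We take the signs $s=\epsilon_F=-1$ of \cite{Bes}, which are those of the see-saw mechanism. The matrix of the finite Krein product is then $\chi_F$. After the change of convention the finite space is a Hilbert space, whose real structure $C_F$ has square $1$ and anticommutes with $\chi_F$. This is again the module $V$. Moreover, it is proved in \cite{Bes} that a regular Dirac operator of this background is $\delta_r\ot1+\zeta$, with $\zeta$ of order zero. It is thus an almost-commutative Dirac operator over $(M,r\cdot g)$. Theorems \ref{main} and \ref{whole} now give:

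\begin{cor}
For any number of generations, there is a metric on $S^6$ with the following properties.
\begin{enumerate}
\item Every Dirac operator of the Standard Model on the trivial bundle, Euclidean or Lorentzian, is a Kaluza-Klein limit with this internal metric. The Yukawa and Majorana matrices are arbitrary, and the $Z'_{B-L}$, $X$ and $\sigma$ fields may be included.
\item On a closed Riemannian $M$, the spectral actions of the ten-dimensional metrics converge to the spectral action of the Standard Model, in the sense of \eqref{action}.
\item With the oscillating metrics of theorem \ref{whole}, one obtains every regular Dirac operator of the algebraic background of the Standard Model.
\end{enumerate}
\end{cor}

\begin{rem}
The finite algebra leaves a trace as well. For a self-adjoint element $a$ of it, $\pi(a)+\pi(a)^o$ is an even symmetric element of $\End(V)$. By fullness it is the compression of a real function on $S^6$. One cannot expect the same of $\pi(a)$ alone, since real functions commute with the real structure.
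\end{rem}

\subsection{Unimodularity}
Let $\mathcal G$ be the group of operators on the finite space generated by $SU(2)$, $SU(3)$, $U(1)_Y$, $U(1)_{B-L}$ and $U(1)_X$. For generic Yukawa couplings it is the automorphism group of the finite algebraic background \cite{Bes}. The unimodularity condition keeps the subgroup $\mathcal G_0$ generated by the first four factors. The charges of the left-handed lepton and quark doublets are $(-1,\frac13)$ for $Y$, $(-1,\frac13)$ for $B-L$, and $(-1,-1)$ for $X$.

\begin{theorem}\label{unimod}
Let $G$ be a closed connected subgroup of $\mathcal G$ which contains $SU(2)$ and $SU(3)$, and let $\dim F=6$. The following are equivalent.
\begin{enumerate}
\item $G\subset\mathcal G_0$.
\item For every principal $G$-bundle over a spin manifold $M$ of dimension at most $9$, every operator of Yang-Mills-Higgs type on the associated bundle of fermions is a Kaluza-Klein limit with internal space $F$.
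\item The same holds for the single manifold $M=S^4\times S^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
$1\Rightarrow2$. On one generation, $\mathcal G_0$ acts as a subgroup of ${\rm Spin}(10)$ in a half-spin representation \cite{BH}. Clifford multiplication associates equivariantly with each $v\in\RR^{10}$ a symmetric bilinear form on this representation, which is non-degenerate if $v\ne0$. As $\dim M\le9$, the associated bundle with fibre $\RR^{10}$ has a nowhere vanishing section. So $E^+$ has a non-degenerate symmetric bilinear form, and is the complexification of a real bundle. It is thus stably real, and we apply corollary \ref{six} and theorem \ref{main}.

$2\Rightarrow3$ is clear.

$3\Rightarrow1$. The Lie algebra of $G$ is the sum of $\mathfrak{su}(2)\oplus\mathfrak{su}(3)$ and of the Lie algebra of a central torus. If $G\not\subset\mathcal G_0$, this torus contains a circle whose generator has a component $x\ne0$ along $X$. Take the Hopf line bundle $L$ on $S^2$, and an $SU(2)$-bundle $W$ on $S^4$ with $c_2(W)\ne0$. Together they define a $G$-bundle over $S^4\times S^2$. Since $c_1(L)^2=0$, only the doublets contribute to ${\rm ch}_3(E^+)$, a doublet of charge $q$ giving $q\,c_1(L){\rm ch}_2(W)$. Counting colours, the charges of the left-handed doublets of one generation add up to $0$ for $Y$ and $B-L$, and to $-4$ for $X$. With $N_g$ generations we find
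$${\rm ch}_3(E^+)=4N_g\,x\,c_1(L)\,{\rm ch}_2(W)\ne0.$$
But ${\rm ch}_3$ changes sign under complex conjugation, so it vanishes on stably real bundles. By theorem \ref{main}, no operator on this bundle is a Kaluza-Klein limit.
\end{proof}

\begin{rem}
The class ${\rm ch}_3(E^+)$ is the usual gauge anomaly. Its relation with unimodularity was found in \cite{AGM}, and the use of a nowhere vanishing ${\rm Spin}(10)$ vector comes from \cite{Wen}. The new point is that the same condition decides whether certain classical metrics exist. As with anomalies, one needs a six-dimensional base in order to see it, which can be viewed as a two-parameter family of spacetimes.
\end{rem}

\section{Conclusion and Outlook}
At the level of Dirac operators, noncommutative Kaluza-Klein theory is a limit of the commutative one. The Kaluza-Klein ansatz gives the gauge and Higgs fields, oscillations of the metric give the centralizing fields, and the only constraint is the admissibility of the bundle. The KO-dimension $6$ of the finite geometry can be realized as the dimension of a sphere.

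These results are kinematical. Our metrics are not claimed to solve any field equation, and we do not construct a spectral action in Lorentzian signature. The gauge group is a symmetry of the limit, and need not act by isometries before it. Since every module of the right class occurs, the collapse does not select the algebra $\CC\oplus{\mathbb H}\oplus M_3(\CC)$ or the number of generations. Any such selection would have to come from the dynamics.

Two questions seem natural. The first is to replace $M\times F$ by a non-trivial fibre bundle, where we expect the family index to take the place of $\alpha(F)$. The second is to find which couplings remain possible when the internal metric is required to be Einstein.

\end{document}
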